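\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Rgot}{\mathfrak{R}}
\newcommand{\len}{\mathfrak{T}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem*{theoA}{Theorem A}
\newcommand{\rem}[1]{\noindent\textit{Remark:} #1\par\medskip}

\title{\textsc{A short proof of the instability of\\ B\"ohm's Einstein metrics}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Verger showed that, along B\"ohm's sequences of Einstein metrics on $S^{k+1}\times S^l$ and $S^{k+l+1}$ ($k,l\geqslant 2$, $k+l\leqslant 8$), the index of the Lichnerowicz Laplacian on transverse-traceless tensors goes to infinity. We give an elementary proof which uses no convergence of metrics. A monotonicity formula and one explicit tensor show that the index is at least $\frac1\pi\ln(1/\bar h)-C$, where $\bar h$ is the radius of a singular orbit.
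\end{abstract}

\section{Introduction}

An Einstein metric is a Riemannian metric $g$ with $\Ric(g)=\Lambda g$ for a constant $\Lambda$. The earliest non-round examples on spheres, due to Jensen \cite{jensen}, are homogeneous. B\"ohm \cite{bohm} later found infinite sequences of cohomogeneity one examples on spheres and on products of spheres, in dimensions 5 to 9.

The stability of a compact Einstein metric is read from the Lichnerowicz Laplacian $\Delta_L$ on transverse-traceless (TT) tensors. Each eigenvalue below $2\Lambda$ gives an unstable direction of the Einstein--Hilbert action (\cite{besse}, Chapter 4). In dimensions 5 to 9 and for $\Lambda>0$, a negative eigenvalue also destabilises the generalised black hole built from the metric \cite{GH}. The number of negative eigenvalues is called the \textit{index}.

Gibbons, Hartnoll and Pope \cite{GHP} proved that negative eigenvalues exist for the B\"ohm metrics on $S^3\times S^2$ and $S^3\times S^3$, found some numerically on $S^5$, and conjectured that they always exist. Verger \cite{verger} then obtained the following theorem, of which we give a new proof.

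\begin{theoA}
Let $k,l\geqslant 2$ and $k+l\leqslant 8$. Along a sequence $(g_i)$ of B\"ohm metrics on $S^{k+1}\times S^l$ or $S^{k+l+1}$, the index of $g_i$ tends to $+\infty$.
\end{theoA}

Verger starts from B\"ohm's theorem that the $g_i$ converge to a sine-cone and upgrades it to smooth convergence away from the tips. He builds negative TT directions on the cone, corrects them into TT tensors for $g_i$, and passes to the limit along a subsequence. The other closely related work is by Delay (\cite{delay}, Theorem 1.2), who determines the asymptotics of the two lowest eigenvalues in a symmetry class on $S^3\times S^2$. He points out that test tensors for negative eigenvalues need not be TT. In place of the sine-cone he uses two limits: the rescaled metrics converge to a complete Ricci-flat metric, and that metric is asymptotic to a cone.

We use Delay's observation, but we work on one metric at a time and take no limit. Write the metric as $dt^2+f^2g^k+h^2g^l$, put $\bar h=h(0)$, and cut the tensor
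$$\sqrt{\frac{t}{f^kh^l}}\;\sin(\ln t)\,\big(lf^2g^k-kh^2g^l\big)$$
along the zeros of $\sin(\ln t)$. About $\frac1\pi\ln(1/\bar h)$ pieces lie between $t=\bar h$ and $t=1/(k+l)$. A piece is a negative direction as soon as $tf'/f$ and $th'/h$ are close to 1 in mean square on its support. A monotonicity formula bounds the sum of these mean square errors independently of $\bar h$, so only boundedly many pieces can fail.

This count, which replaces all the convergence results above and also gives a rate, is the contribution of this paper. The test tensors are not new. They are of the ``ballooning'' type of \cite{GHP}, used on cones in \cite{HHS}, Theorem 3.1, and the sine arches in $\ln t$ appear in \cite{verger}, Section 6. The principle that a bounded monotone volume ratio makes most scales almost conical is familiar from the work of Cheeger--Colding \cite{CC} and Cheeger--Naber \cite{CN}, although we need none of their results.

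Sections \ref{secBohm} and \ref{secLich} present B\"ohm metrics and the quadratic form of $\Delta_L$, and Section \ref{secMain} states the results. Section \ref{secEst} contains the monotonicity formula, and Section \ref{secCount} the count.

\section{B\"ohm metrics}
\label{secBohm}

Throughout, $k,l\geqslant 2$, $n:=k+l\leqslant 8$, and $M$ is $S^{k+1}\times S^l$ or $S^{k+l+1}$. By a \textit{B\"ohm metric} we mean a smooth $SO(k+1)\times SO(l+1)$-invariant metric on $M$ with $\Ric(g)=ng$. On the union $(0,\len)\times S^k\times S^l$ of the principal orbits, it reads
$$g=dt^2+f(t)^2g^k+h(t)^2g^l,$$
where $g^k$ and $g^l$ are the unit round metrics. The functions $f,h$ are smooth on $[0,\len]$ and positive on $(0,\len)$. One of them vanishes at $\len$, and
$$f(0)=0,\quad f'(0)=1,\quad h(0)=\bar h>0,\quad h'(0)=0.$$
We set
$$p=\frac{f'}{f},\qquad q=\frac{h'}{h},\qquad V=f^kh^l,\qquad H=\frac{V'}{V}=kp+lq.$$
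In this notation, the Einstein equations (see \cite{GHP}, Section 3.1) become
\begin{gather}
H'+kp^2+lq^2=-n, \label{ein1}\\
p'+Hp=\frac{k-1}{f^2}-n,\qquad q'+Hq=\frac{l-1}{h^2}-n. \label{ein2}
\end{gather}

The sequences in Theorem A are those of the following existence theorem. We use nothing else from \cite{bohm}.

\begin{theo}[\cite{bohm}, Theorems 3.4 and 3.6]
\label{exist}
The manifold $M$ carries a sequence $(g_i)$ of pairwise non-isometric B\"ohm metrics whose initial values satisfy $\bar h_i\to0$.
\end{theo}

\section{The Lichnerowicz Laplacian and its index}
\label{secLich}

On symmetric $(0,2)$-tensors, the Lichnerowicz Laplacian is
$$\Delta_L=\nabla^*\nabla+\Rgot,\qquad \Rgot T=\Ric\circ T+T\circ\Ric-2\mathring RT,$$
with the sign convention $\mathring Rg=\Ric$. It is elliptic and self-adjoint. Its quadratic form
$$Q(T)=\int_M\big(|\nabla T|^2+\langle\Rgot T,T\rangle\big)\,d\mathrm{vol}_g$$
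is defined on all symmetric tensors of class $H^1$.

\begin{defi}[Index]
A symmetric tensor $T$ is TT if its trace $\tr T$ and its divergence $\delta T$ vanish. The index $\nu(g)$ counts, with multiplicity, the negative eigenvalues of $\Delta_L$ on TT tensors.
\end{defi}

The next lemma is a case of \cite{delay}, Lemma 3.3. We include its proof.

\begin{lem}
\label{lemTT}
Let $(M,g)$ be a closed Einstein manifold. If $Q$ is negative definite on an $N$-dimensional space of symmetric $H^1$ tensors, TT or not, then $\nu(g)\geqslant N$.
\end{lem}

\begin{proof}
By the min-max theorem on all symmetric tensors, $\Delta_L$ has $N$ independent smooth eigentensors with negative eigenvalues. On an Einstein manifold, the classical identities
$$\tr(\Delta_LT)=\Delta(\tr T),\qquad \delta(\Delta_LT)=\Delta(\delta T)$$
hold, where $\Delta=dd^*+d^*d$ is the Hodge Laplacian (\cite{lich}; see also \cite{kroncke}, Section 2). Since $\Delta\geqslant0$, the equation $\Delta_LT=\mu T$ with $\mu<0$ forces $\tr T=0$ and $\delta T=0$.
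\end{proof}

We only need to evaluate $Q$ on multiples of the tensor $B=lf^2g^k-kh^2g^l$. For $k=l=2$, an equivalent formula is in \cite{delay}, Lemma 3.1.

\begin{lem}
\label{lemQ}
Let $g$ be a B\"ohm metric and $\gamma$ a Lipschitz function with compact support in $(0,\len)$. Then, with $c=kln\operatorname{vol}(S^k)\operatorname{vol}(S^l)$,
\begin{equation}
\label{eqQ}
Q(\gamma B)=c\int_0^{\len}\Big(\gamma'^2-\frac2n(lp'+kq')\gamma^2-2npq\,\gamma^2\Big)V\,dt.
\end{equation}
\end{lem}

\begin{proof}
Take an orthonormal frame consisting of $e_0=\partial_t$, vectors $e_i$ tangent to $S^k$ and vectors $e_\alpha$ tangent to $S^l$. It diagonalises $B$, with eigenvalues $\lambda_0=0$, $\lambda_i=l$ and $\lambda_\alpha=-k$. Hence $|B|^2=kln$ and
$$(\nabla_XB)(e_a,e_b)=(\lambda_a-\lambda_b)\,g(\nabla_Xe_a,e_b).$$
The only connection coefficients linking different eigenspaces come from $\nabla_{e_i}e_0=pe_i$ and $\nabla_{e_\alpha}e_0=qe_\alpha$. Therefore
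$$|\nabla(\gamma B)|^2=kln\,\gamma'^2+2\big(kl^2p^2+lk^2q^2\big)\gamma^2.$$
In terms of the sectional curvatures $K_{ab}$,
$$\langle\Rgot B,B\rangle=2\sum_{a\neq b}K_{ab}(\lambda_a^2-\lambda_a\lambda_b)=2\sum_{a<b}K_{ab}(\lambda_a-\lambda_b)^2.$$
For a doubly warped product, $K_{0i}=-p'-p^2$, $K_{0\alpha}=-q'-q^2$ and $K_{i\alpha}=-pq$. Thus
$$\langle\Rgot(\gamma B),\gamma B\rangle=-2\big(kl^2(p'+p^2)+lk^2(q'+q^2)+kln^2pq\big)\gamma^2.$$
When we add $|\nabla(\gamma B)|^2$, the terms in $p^2$ and $q^2$ cancel, and integration gives (\ref{eqQ}).
\end{proof}

\section{Main results}
\label{secMain}

We prove the following quantitative form of Theorem A.

\begin{theo}
\label{main}
There is a constant $C$, depending only on $k$ and $l$, such that every B\"ohm metric $g$ on $S^{k+1}\times S^l$ or $S^{k+l+1}$ satisfies
$$\nu(g)\geqslant\frac1\pi\ln\frac1{\bar h}-C.$$
\end{theo}

Theorem A follows at once, because $\bar h_i\to0$. We also recover the two consequences drawn in \cite{verger}.

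\begin{coro}
Along a sequence $(g_i)$ as in Theorem \ref{exist}, the number of unstable TT directions of the Einstein--Hilbert action tends to $+\infty$. For all large $i$, the generalised Schwarzschild--Tangherlini black hole built from $g_i$ is unstable.
\end{coro}

\begin{proof}
The unstable directions correspond to the TT eigenvalues below $2n$. By the criterion of \cite{GH}, the black hole is unstable if some TT eigenvalue lies below $4-(5-d)^2/4$, where $d=n+1$. Both thresholds are non-negative, since $5\leqslant d\leqslant9$.
\end{proof}

Theorem \ref{main} is trivial for $\bar h\geqslant 1/n$ once $C\geqslant\frac1\pi\ln n$. From now on, we fix a B\"ohm metric with $\bar h<1/n$.

\section{Estimates for the B\"ohm functions}
\label{secEst}

We begin with crude pointwise bounds. The bound on $H$ and the lower bounds on $f,h$ are of a standard kind; compare \cite{delay}, Lemma 3.5.

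\begin{lem}
\label{lemBounds}
We have $\len>1/n$ and, for $\bar h\leqslant t\leqslant 1/n$,
$$0<tH\leqslant n\qquad\text{and}\qquad \frac tn\leqslant f,h\leqslant nt.$$
\end{lem}

\begin{proof}
Let $[0,\tau)\subset[0,\len)$ be the largest such interval on which $f^2+h^2<1/n$. The functions $Vp$ and $Vq$ vanish at $0$, and by (\ref{ein2}) their derivatives are positive on $(0,\tau)$. So $p,q>0$ on $(0,\tau)$. In particular $V$ increases there. Since $V(\len)=0$, we have $\tau<\len$, and hence $f^2+h^2=1/n$ at $\tau$.

On $(0,\tau)$ we have $H\geqslant2p$, so (\ref{ein2}) gives
$$(ff')'=f^2(p'+2p^2)\leqslant f^2(p'+Hp)\leqslant k-1.$$
In the same way, $(hh')'\leqslant l-1$. Integrating twice, we get
$$f^2+h^2\leqslant\bar h^2+(n-2)t^2\quad\text{on }[0,\tau].$$
The right-hand side is less than $1/n$ for $t\leqslant1/n$, so $\tau>1/n$. The same inequality gives $f,h\leqslant nt$ on $[\bar h,1/n]$.

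By (\ref{ein1}) and the Cauchy--Schwarz inequality, $H'\leqslant-H^2/n$. Thus $1/H$ is positive on $(0,\tau)$ with derivative at least $1/n$, which gives $tH\leqslant n$. Finally, for $t\leqslant 1/n$, the equations (\ref{ein2}) yield
$$\frac{k(k-1)}{f^2}+\frac{l(l-1)}{h^2}=H'+H^2+n^2\leqslant\frac{2n^2}{t^2}.$$
As $k,l\geqslant2$, it follows that $f,h\geqslant t/n$.
\end{proof}

We now use the variable $s=\ln t$ and the scale-invariant quantities
$$x=tp,\qquad y=tq,\qquad D=k(x-1)^2+l(y-1)^2.$$
The function $D$ measures how far $g$ is from being a cone: it vanishes on an interval exactly when $f$ and $h$ are proportional to $t$ there.

\begin{prop}
\label{propMono}
With $C_0=n+2n\ln n$, we have
$$\int_{\ln\bar h}^{-\ln n}D\,ds\leqslant C_0.$$
\end{prop}

\begin{proof}
Let $\Phi=tH+\ln(V/t^n)$. By (\ref{ein1}),
$$\frac{d\Phi}{ds}=2tH+t^2H'-n=2(kx+ly)-kx^2-ly^2-nt^2-n=-D-nt^2\leqslant -D.$$
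By Lemma \ref{lemBounds}, $-n\ln n\leqslant\Phi\leqslant n+n\ln n$ for $\bar h\leqslant t\leqslant1/n$. It remains to integrate.
\end{proof}

\section{B\"ohm metrics with a small singular orbit}
\label{secCount}

\begin{proof}[Proof of Theorem \ref{main}]
Let $J$ be the set of integers $j$ such that $I_j=[j\pi,(j+1)\pi]$ lies in $[\ln\bar h,-\ln n]$. Then
$$|J|\geqslant\frac1\pi\ln\frac{1}{n\bar h}-2.$$
For $j\in J$, let $T_j=\gamma_jB$, where $\gamma_j$ is the Lipschitz function equal to $\sqrt{t/V}\,\sin s$ for $s\in I_j$ and to $0$ elsewhere. In the interior of $I_j$,
$$V\gamma_j'^2=\frac1t\Big(\cos s+\frac{1-tH}{2}\sin s\Big)^2,\qquad V\gamma_j^2=t\sin^2s,\qquad (V\gamma_j^2)'=\sin^2s+\sin2s.$$
We insert these expressions in (\ref{eqQ}), integrate the middle term by parts, and use $dt=t\,ds$. This gives $Q(T_j)=c\int_{I_j}F(s,x,y)\,ds$, where
$$F(s,x,y)=\Big(\cos s+\frac{1-kx-ly}{2}\sin s\Big)^2+\frac2n(lx+ky)(\sin^2s+\sin2s)-2nxy\sin^2s.$$

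For the conical values $x=y=1$, the assumption $4\leqslant n\leqslant8$ gives
$$\int_{I_j}F(s,1,1)\,ds=\frac\pi2\Big(1+\frac{(n-1)^2}{4}+2-2n\Big)=\frac\pi8\big((n-5)^2-12\big)\leqslant-\frac{3\pi}{8}.$$
Moreover, $F$ is a polynomial of degree at most two in $(x-1,y-1)$, whose coefficients are bounded functions of $s$. So there is a constant $A>0$, depending only on $k$ and $l$, such that
$$F(s,x,y)-F(s,1,1)\leqslant A\big(\sqrt D+D\big)\leqslant\frac14+C_1D,\qquad\text{where } C_1=A^2+A.$$
Integrating over $I_j$, we obtain
$$\frac{Q(T_j)}{c}\leqslant-\frac\pi8+C_1\int_{I_j}D\,ds.$$

By Proposition \ref{propMono}, at most $8C_0C_1/\pi$ indices $j\in J$ can therefore have $Q(T_j)\geqslant0$. The supports of the $T_j$ meet only in sets of measure zero. Hence these tensors are linearly independent and $Q(\sum a_jT_j)=\sum a_j^2Q(T_j)$. Lemma \ref{lemTT}, applied to the span of those $T_j$ with $Q(T_j)<0$, gives
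\[
\nu(g)\geqslant|J|-\frac{8C_0C_1}{\pi}\geqslant\frac1\pi\ln\frac1{\bar h}-\Big(2+\frac{\ln n+8C_0C_1}{\pi}\Big).\qedhere
\]
\end{proof}

\begin{thebibliography}{GHP03}

\bibitem[Bes87]{besse}
A.~L. Besse, \textit{Einstein manifolds}, Springer, 1987.

\bibitem[B\"oh98]{bohm}
C.~B\"ohm, Inhomogeneous Einstein metrics on low-dimensional spheres and other low-dimensional spaces, \textit{Invent. Math.} 134 (1998), 145--176.

\bibitem[CC96]{CC}
J.~Cheeger and T.~H. Colding, Lower bounds on Ricci curvature and the almost rigidity of warped products, \textit{Ann. of Math.} 144 (1996), 189--237.

\bibitem[CN13]{CN}
J.~Cheeger and A.~Naber, Lower bounds on Ricci curvature and quantitative behavior of singular sets, \textit{Invent. Math.} 191 (2013), 321--339.

\bibitem[Del26]{delay}
E.~Delay, Symmetry breaking Poincar\'e--Einstein metrics and non-extendable boundary Killing fields, arXiv:2611.30754 (2026).

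\bibitem[GH02]{GH}
G.~W. Gibbons and S.~A. Hartnoll, Gravitational instability in higher dimensions, \textit{Phys. Rev. D} 66 (2002), 064024.

\bibitem[GHP03]{GHP}
G.~W. Gibbons, S.~A. Hartnoll and C.~N. Pope, Bohm and Einstein--Sasaki metrics, black holes and cosmological event horizons, \textit{Phys. Rev. D} 67 (2003), 084024; arXiv:hep-th/0208031.

\bibitem[HHS14]{HHS}
S.~Hall, R.~Haslhofer and M.~Siepmann, The stability inequality for Ricci-flat cones, \textit{J. Geom. Anal.} 24 (2014), 472--494; arXiv:1111.4981.

\bibitem[Jen73]{jensen}
G.~R. Jensen, Einstein metrics on principal fibre bundles, \textit{J. Differential Geom.} 8 (1973), 599--614.

\bibitem[Kr\"o21]{kroncke}
K.~Kr\"oncke, Spectra, rigidity and stability of sine-cones, \textit{J. Funct. Anal.} 281 (2021); arXiv:2011.03533.

\bibitem[Lic61]{lich}
A.~Lichnerowicz, Propagateurs et commutateurs en relativit\'e g\'en\'erale, \textit{Publ. Math. IH\'ES} 10 (1961), 5--56.

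\bibitem[Ver26]{verger}
G.~Verger, Instability of B\"ohm's Einstein metrics, arXiv:2608.25865 (2026).

\end{thebibliography}

\end{document}
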